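\documentclass[10pt,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Third-order quantum defects and the $3d$ and $3p$ Rydberg levels of ${\rm H_3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-range model for nonpenetrating Rydberg states of ${\rm H_3}$ is solved in closed form through third order in the size of the ion core, for all $n$ and all $l\ge2$. The solution includes the octupole and hexadecapole moments and the quadrupole coupling to every other bound and continuum state. For a one-electron model with an extended core, we prove that the remainder is of fourth order (order $7/2$ for $d\sigma$), whereas the existing treatment errs at second order. Applied to the $3d\pi$ and $3d\delta$ components, with no parameter fitted to the spectrum, the result lowers the rms error of the twelve $3d$ levels calculated by Wang and Greene from $12.9$ to $6.9$~cm$^{-1}$. We also give evidence that most of their $3p$ error comes from a rotational constant that the allowed lines do not determine.
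\end{abstract}
\maketitle

\section{Introduction}
Triatomic hydrogen is bound only in excited states, in which one electron moves outside an ${\rm H_3^+}$ core. These states mediate the dissociative recombination of interstellar ${\rm H_3^+}$ \cite{KG}, and they are the simplest test of Rydberg theory for a polyatomic molecule. Herzberg and co-workers analyzed the $n=3$ emission bands \cite{HHW}, Helm measured the ionization energy \cite{Helm}, and Vervloet and Watson later refined the term values \cite{VW}. Pan and Lu described the $3d$ levels with quantum defects fitted to the spectrum \cite{PanLu}.

Wang and Greene \cite{WG} calculated the $3p$ and $3d$ levels by multichannel quantum-defect theory (MQDT). Their rms errors are $3.7$~cm$^{-1}$ for $3p$, after adjustment of two constants, and $12.9$~cm$^{-1}$ for $3d$, with no adjustment. We know of no better unfitted calculation of these $3d$ levels. The same model was used to assign infrared laser lines \cite{Saykally,WG2}. A recent energy-dependent frame transformation \cite{HG} concerns a $p$-wave model without rotation.

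For $l\ge2$, Ref.~\cite{WG} takes the body-frame reaction matrix to first order in the quadrupole and polarization potential $V$,
\begin{equation}\label{born}
K_{\Lambda\Lambda}=\tan\pi\mu_{l\Lambda}\approx-\pi n^3\langle nl\Lambda|V|nl\Lambda\rangle ,
\end{equation}
as is usual for diatomic molecules \cite{JM,EP}. Here $\mu_{l\Lambda}$ is the quantum defect and $\Lambda$ is the projection of $l$ on the symmetry axis. The present article replaces Eq.~(\ref{born}) by a formula that is complete through two further orders in the size of the core.

Such corrections have a long history. Sturrus \emph{et al.} included the hexadecapole and second-order energies for high-$l$ states of ${\rm H_2}$ \cite{Sturrus}. Drake and Swainson found closed second-order formulas for an isotropic core \cite{DS}. United-atom expansions of the two-center problem contain the second-order quadrupole term for that special case \cite{BBS}. We follow the idea of Dalgarno and Lewis \cite{DL} of replacing a sum over states by an operator equation. To our knowledge, the complete third-order formula for an anisotropic core, its error bound, and its application to ${\rm H_3}$ are new.

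Section II derives the quantum defects. Section III applies them to the $3d$ levels, Sec.~IV reexamines the $3p$ levels, and Sec.~V summarizes. Details and proofs are in the appendices. Every new number comes from a closed formula or from a matrix of order at most three.

\section{Long-range model beyond first order}
\subsection{Electron-core potential}
In atomic units the body-frame Hamiltonian is $H=-\frac12\nabla^2-1/r+V$. Outside a core of $D_{3h}$ symmetry,
\begin{equation}\label{V}
V=\eta v_1+\eta^2v_2+\eta^3v_3+O(\eta^4r^{-6}),
\end{equation}
where
\begin{subequations}
\begin{align}
v_1&=qP_2\,r^{-3},\\
v_2&=-\left[\frac\alpha2+\frac\gamma3P_2+\frac58Q_3\sin^3\theta\cos3\varphi\right]r^{-4},\\
v_3&=-\left[Q_4P_4+\text{odd-parity term}\right]r^{-5}.
\end{align}
\end{subequations}
Here $-q$ is the quadrupole moment, $\alpha$ is the mean polarizability, and $\gamma=\alpha_\parallel-\alpha_\perp$. The octupole and hexadecapole moments are the sums of $r^3\sin^3\theta\cos3\varphi$ and $r^4P_4$ over the core charges. The parameter $\eta$ scales the size of the core, and it is set to one except when orders are counted. Equation~(\ref{born}) omits a term $\eta^2q^2$, so its error is of second order.

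We write $L=l(l+1)$, $\varepsilon=-1/(2n^2)$, and $\partial=d/dr$. The hydrogenic radial function $u$ is an eigenfunction of
\begin{equation}
h_l=-\tfrac12\partial^2+\frac{L}{2r^2}-\frac1r .
\end{equation}
The angular elements are $t_0=\langle l\Lambda|P_2|l\Lambda\rangle$, $t=\langle l'\Lambda|P_2|l\Lambda\rangle$ for $l'=l\pm2$, and $p_4=\langle l\Lambda|P_4|l\Lambda\rangle$. We put $g=qt_0$ and denote the same quantity in channel $l'$ by $g'$.

\subsection{Removal of the quadrupole coupling}
For $l'=l\pm2$ define
\begin{equation}
\kappa=\frac{L'-L}{2},\quad f=\frac1\kappa-\frac\kappa r,\quad m=\kappa^2-\kappa-L .
\end{equation}
Thus $\kappa=2l+3$ or $-(2l-1)$, and in both cases $m=\frac34(\kappa^2-1)$. The relations $h_{l'}-h_l=\kappa/r^2$, $[h_l,\partial]=L/r^3-1/r^2$, and $[h_l,1/r]=r^{-2}\partial-r^{-3}$ give the operator identity
\begin{equation}\label{id}
h_{l'}(\partial+f)-(\partial+f)h_l=-\frac{m}{r^3}.
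\end{equation}
The anti-Hermitian operator $S$ with
\begin{equation}
S_{l'l}=b(\partial+f),\quad S_{ll'}=b(\partial-f),\quad b=\frac{qt}{m},
\end{equation}
therefore satisfies $[H_0,S]=-v_o$. Here $H_0$ is the Coulomb Hamiltonian, and $v_d$ and $v_o$ are the parts of $v_1$ that are diagonal and off-diagonal in $l$. Since $S$ does not depend on energy, it removes the coupling to all states with $l'=l\pm2$ at once:
\begin{align}\label{BCH}
e^{-\eta S}He^{\eta S}={}&H_0+\eta v_d\nonumber\\
&+\eta^2\left(v_2+[v_d,S]+\tfrac12[v_o,S]\right)\nonumber\\
&+\eta^3\big(v_3+[v_2,S]+\tfrac12[[v_d,S],S]\nonumber\\
&\qquad+\tfrac13[[v_o,S],S]\big)+\cdots .
\end{align}
Appendix A shows that the part diagonal in $l$ and $\Lambda$ is equivalent to the potential
\begin{equation}\label{rad}
\frac{g}{r^3}+\left(\frac{X_3}{r^3}+\frac{X_4}{r^4}\right)+\left(\frac{Z_3}{r^3}+\frac{Z_4}{r^4}+\frac{Z_5}{r^5}\right).
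\end{equation}
The $X_k$ are of second order and the $Z_k$ of third order. With sums over $l'=l\pm2$, $l'\ge|\Lambda|$, they are
\begin{subequations}\label{XZ}
\begin{align}
X_3={}&\sum mb^2/\kappa,\\
X_4={}&-\frac\alpha2-\frac{\gamma t_0}{3}+\sum mb^2\left(\tfrac32-\kappa\right),\\
Z_3={}&-\sum b^2(g-g')(\kappa^{-2}+2\varepsilon),\\
Z_4={}&\sum\left(3b^2g'-\tfrac23\gamma tb\right)/\kappa,\\
Z_5={}&-Q_4p_4-\sum mb^2(g-g')\nonumber\\
&-\sum(\kappa-2)\left(3b^2g'-\tfrac23\gamma tb\right).
\end{align}
\end{subequations}

\subsection{Body-frame quantum defects}
The term $g/r^3$ is removed by the translation $r=x+a$ with $a=g/L$. Expanding the Coulomb and centrifugal potentials and Eq.~(\ref{rad}) through third order gives
\begin{equation}
-\frac1x+\frac{L+2a}{2x^2}+\frac{c_3}{x^3}+\frac{c_4}{x^4}+\frac{c_5}{x^5},
\end{equation}
where
\begin{subequations}
\begin{align}
c_3&=X_3-a^2+Z_3,\\
c_4&=X_4-\tfrac32La^2+a^3-3aX_3+Z_4,\\
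c_5&=4La^3-4aX_4+Z_5 .
\end{align}
\end{subequations}
The first two terms define a Coulomb problem with angular momentum $\lambda$, where $\lambda(\lambda+1)=\ell\equiv L+2a$. The $c_k$ begin at second order, so their expectation values in that problem are all that is needed.

Put $\nu=n-l+\lambda$ and $\bar\varepsilon=-1/(2\nu^2)$. Then $\langle x^{-2}\rangle=1/[\nu^3(\lambda+\frac12)]$, and the Kramers recursion gives the ratios $\rho_k=\langle x^{-k}\rangle/\langle x^{-2}\rangle$:
\begin{gather}
\rho_3=\frac1\ell,\qquad \rho_4=\frac{6+4\bar\varepsilon\ell}{\ell(4\ell-3)},\nonumber\\
\rho_5=\frac{10+4\bar\varepsilon(3\ell-1)}{\ell(\ell-2)(4\ell-3)} .
\end{gather}
The diagonal energy is therefore $\bar E=-1/[2(n-\mu_{l\Lambda})^2]$, with
\begin{equation}\label{mu}
\mu_{l\Lambda}=l-\lambda-\frac{c_3\rho_3+c_4\rho_4+c_5\rho_5}{\lambda+\frac12}.
\end{equation}
This quantum defect is linear in the energy, so one expression covers the whole Rydberg series.

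Second-order couplings remain between states of the same $n$. With $J=\langle nl'|r^{-4}|nl\rangle$, they are
\begin{subequations}\label{w}
\begin{equation}\label{w2}
w=\left\{-\frac{\gamma t}{3}+\frac{3b}{2}\left[(1-\kappa)g'+(1+\kappa)g\right]\right\}J
\end{equation}
for $l'=l\pm2$, and
\begin{equation}\label{w1}
w=-\tfrac58Q_3\langle l'\Lambda'|\sin^3\theta\cos3\varphi|l\Lambda\rangle J
\end{equation}
\end{subequations}
for $l'=l\pm1$. All others vanish. The shell is split at first order, so these couplings enter the energy at third order. Our main result is
\begin{equation}\label{main}
E_{nl\Lambda}=\bar E+\sum_i\frac{|w_i|^2}{\bar E-\bar E_i},
\end{equation}
where $i$ runs over the other states of the shell with the same symmetry.

\subsection{Accuracy of the expansion}
The multipole series is singular at the origin, so it must be shown that Eq.~(\ref{main}) describes a core of finite size. Let $V(\mathbf r)=\eta^{-2}W(\mathbf r/\eta)$, where $W$ is real, has $D_{3h}$ symmetry, and has the tail of Eq.~(\ref{V}). Inside the core we require only that $|W|^{3/2}$ be integrable, which allows Coulomb singularities. We also assume that for some $c_0>0$ and all $\zeta$,
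\begin{equation}\label{sub}
\int\left(\tfrac12|\nabla\zeta|^2+W|\zeta|^2\right)\ge c_0\int|\nabla\zeta|^2 .
\end{equation}
This says that $W$ alone has no bound state or threshold resonance.

Fix $n$ and a state with $l\ge2$ whose distance from the other $\bar E_i$ of its symmetry is at least a constant times $\eta$. Appendix B proves that, as $\eta\to0$, \emph{$H$ has an eigenvalue within $O(\eta^4)$ of Eq.~(\ref{main})}. The one exception is $d\sigma$. It couples directly to the $s$ state, whose energy depends on the interior of $W$, and for it the bound is $O(\eta^{7/2})$. The proof concerns a local potential with clamped nuclei and does not cover exchange.

\section{$d$-wave energy levels of ${\rm H_3}$}
Table~\ref{coef} lists the expansion of $\bar E$ for $3d$. The $3d\pi$ state has no partner of its symmetry in the shell. The $3d\delta$ state couples to $3p\pi$. In Eq.~(\ref{w1}) the angular factor is $6\sqrt5/35$ and $J=2\sqrt5/3645$, so $|w|=Q_3/3402$~a.u., or $64.5\,Q_3$~cm$^{-1}$.

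\begin{table}[t]
\caption{Coefficients in the shift $\bar E-\varepsilon$ of the $3d$ state, in cm$^{-1}$, for core parameters in atomic units. The reduced-mass Rydberg constant is $109717.4$~cm$^{-1}$. Equation~(\ref{born}) uses only the first three rows.}\label{coef}
\begin{tabular}{c|c|r|r|r}
\hline
Order & Term & $\sigma$ & $\pi$ & $\delta$\\
\hline
1 & $q$ & $154.80$ & $77.40$ & $-154.80$\\
2 & $\alpha$ & $-60.20$ & $-60.20$ & $-60.20$\\
2 & $\gamma$ & $-11.47$ & $-5.73$ & $11.47$\\
\hline
2 & $q^2$ & $3.90$ & $-3.43$ & $-6.74$\\
3 & $q\alpha$ & $7.53$ & $3.76$ & $-7.53$\\
3 & $q\gamma$ & $-1.63$ & $0.77$ & $1.64$\\
3 & $Q_4$ & $-11.47$ & $7.64$ & $-1.91$\\
3 & $q^3$ & $-1.55$ & $0.17$ & $-0.46$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Core parameters}
To isolate the effect of the new terms, we keep the first-order input of Ref.~\cite{WG}. That article does not print its core parameters, so we recover them from its \emph{calculated} levels. Its two $N=0$ levels are pure $\pi$ and pure $\delta$. Subtracting the ionic rotational energy gives
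\begin{equation}\label{old}
E_\pi^{\rm WG}=17161.8,\qquad E_\delta^{\rm WG}=16889.1\ {\rm cm}^{-1}.
\end{equation}
Energies are measured from the metastable $2p\,A_2''$ level. The ionic level $(N^+,K^+)=(1,0)$ lies $29562.6$~cm$^{-1}$ above it \cite{Helm}, which places the hydrogenic $n=3$ energy at $17284.8$~cm$^{-1}$. Inverting Eq.~(\ref{born}) then gives first-order shifts of $-122.2$ and $-389.2$~cm$^{-1}$. By Table~\ref{coef},
\begin{equation}
\alpha=3.51,\qquad 541.8\,q-40.1\,\gamma=623 .
\end{equation}
We adopt the estimate $\gamma=-2.0$, corresponding to $\alpha_\parallel\approx2.2$ and $\alpha_\perp\approx4.2$, so that $q=1.00$. Changing $\gamma$ by $\pm0.5$, with the corresponding change of $q$, moves the results by less than 1~cm$^{-1}$.

We estimate $Q_3$ and $Q_4$ by placing charges $z_1$ on the protons and $z_2$ on the bond midpoints. This is the exterior field of an orbital made of three equal Gaussians centered on the protons. The protons lie at radius $R_0=1.6504/\sqrt3$. The conditions $z_1+z_2=\frac13$ and $\frac32R_0^2(z_1+z_2/4)=q$ give $z_1=0.868$ and $z_2=-0.535$. Hence
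\begin{align}
Q_3&=3R_0^3(z_1-z_2/8)=2.43,\nonumber\\
Q_4&=\tfrac98R_0^4(z_1+z_2/16)=0.77 .
\end{align}
Using the moments of the bare protons instead moves the results by at most $1.2$~cm$^{-1}$.

\subsection{$3d$ energy levels}
The last five rows of Table~\ref{coef} add $14.3$~cm$^{-1}$ to the first-order $\pi$ energy and $-38.4$~cm$^{-1}$ to the first-order $\delta$ energy. The $3p\pi$ state calculated in Ref.~\cite{WG} lies $3985$~cm$^{-1}$ below $3d\delta$, so the octupole raises $3d\delta$ by $6.2$~cm$^{-1}$. We obtain
\begin{equation}\label{new}
E_\pi=17176.9,\qquad E_\delta=16863.4\ {\rm cm}^{-1}.
\end{equation}

For $3d\sigma$ we retain $E_\sigma=17261.5$~cm$^{-1}$, obtained from the sum of the two $K^+=0$, $N=1$ levels of Ref.~\cite{WG}. This is 10~cm$^{-1}$ above the first-order value, presumably because some coupling to $3s$ is already included. Equation~(\ref{main}) is unreliable for this component, because the integrand of the $3s$--$3d$ element $J$ peaks at $r=0$, inside the core.

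The laboratory-frame levels at given $N$ and $K^+$ are the eigenvalues of
\begin{equation}\label{lab}
E^{\rm ion}_{N^+K^+}\delta_{N^+N^{+\prime}}+\sum_\Lambda U_{N^+\Lambda}E_{|\Lambda|}U_{N^{+\prime}\Lambda}.
\end{equation}
Here $U_{N^+\Lambda}=(-)^{\Lambda}C^{N^+K^+}_{2,-\Lambda;N,K^++\Lambda}$ is the rotational frame transformation, and only odd $N^+$ occur for $K^+=0$. The ionic energies are those of Ref.~\cite{LM}. With the old energies of Eq.~(\ref{old}), Eq.~(\ref{lab}) reproduces all twelve MQDT levels of Ref.~\cite{WG} within $1.5$~cm$^{-1}$.

\begin{table}[t]
\caption{The $3d$ levels of ${\rm H_3}$ in cm$^{-1}$. Differences are theory minus experiment.}\label{3d}
\begin{tabular}{c|c|c|r|r|r}
\hline
$N^+,K^+,N$ & $E_{\rm exp}{}^a$ & $E_{\rm cal}{}^b$ & $\Delta_{\rm WG}{}^c$ & $\Delta^b$ & $\Delta_\xi{}^d$\\
\hline
$2,1,0$ & 17415.86 & 17414.3 & $-16.7$ & $-1.6$ & $-0.4$\\
$2,2,0$ & 17039.61 & 17032.7 & $18.8$ & $-6.9$ & $-2.2$\\
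$1,0,1^*$ & 17296.57 & 17293.9 & $-11.8$ & $-2.7$ & $-2.7$\\
$3,0,1^*$ & 17741.29 & 17748.3 & $1.0$ & $7.0$ & $7.0$\\
$1,1,1^*$ & 16991.72 & 16982.9 & $14.3$ & $-8.8$ & $-7.7$\\
$2,1,1^*$ & 17412.83 & 17410.2 & $-8.9$ & $-2.6$ & $-1.5$\\
$3,1,1^*$ & 17700.43 & 17705.0 & $-2.0$ & $4.6$ & $5.7$\\
$2,2,1$ & 17094.12 & 17084.7 & $13.1$ & $-9.4$ & $-4.8$\\
$3,2,1$ & 17557.32 & 17553.0 & $-16.4$ & $-4.4$ & $0.3$\\
$3,3,1$ & 17188.48 & 17178.8 & $16.0$ & $-9.7$ & $0.8$\\
$1,0,2$ & 17001.08 & 16988.6 & $10.3$ & $-12.5$ & $-12.5$\\
$3,0,2$ & 17655.58 & 17655.5 & $-12.2$ & $0.0$ & $0.0$\\
\hline
rms & & & $12.9$ & $6.9$ & $5.3$\\
\hline\hline
\end{tabular}
\begin{flushleft}
$^a$Term values of Ref.~\cite{VW}, as tabulated in Ref.~\cite{WG}.\\
$^b$This work.\\
$^c$Recomputed from the energies printed in Ref.~\cite{WG}.\\
$^d$This work, with the conditional correction of Sec.~IV.\\
$^*$Level containing a $\sigma$ component.
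\end{flushleft}
\end{table}

Table~\ref{3d} gives the levels that follow from Eq.~(\ref{new}). The rms error falls from $12.9$ to $6.9$~cm$^{-1}$. For the seven levels that do not involve $E_\sigma$, it falls from $15.0$ to $7.6$~cm$^{-1}$.

The main defect of the first-order model is its $\pi$--$\delta$ splitting of $273$~cm$^{-1}$. In Eq.~(\ref{lab}), the experimental intervals for $(K^+,N)=(2,1)$ and $(0,2)$ require $308$ and $299$~cm$^{-1}$. We obtain $313.5$~cm$^{-1}$. Most of the change comes from the $q\alpha$ term: the quadrupole draws the $\delta$ orbital inward, where the polarization attraction is stronger, and pushes the $\pi$ orbital outward.

Two limitations should be noted. First, applying Eq.~(\ref{main}) to $3d\sigma$ as well would raise $E_\sigma$ by roughly 25~cm$^{-1}$ and the overall rms error to about 11~cm$^{-1}$. Second, the omitted fourth-order terms are not individually small for $d$ waves, since $\langle r^{-6}\rangle$ corresponds to 27~cm$^{-1}$ for $3d$. The absolute agreement, here as in Ref.~\cite{WG}, therefore relies partly on cancellation among them, and $6.9$~cm$^{-1}$ is an observed discrepancy rather than an error bound. The expansion is much better controlled for $l\ge3$. For $4f$ the same expectation value is $0.17$~cm$^{-1}$.

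\section{$p$-wave energy levels of ${\rm H_3}$}
The penetrating $3p$ states lie outside the theory above, but their reported errors show a simple pattern. The allowed lines conserve $G=|K^+|$. Adding a function of $G$ to every term value thus changes no allowed line, and only weak $\Delta G=3$ effects can determine that function.

A customary remedy is to impose the rigid planar relation $C=B/2$ on the rotational constants of one reference state. Zero-point motion violates this relation through the inertial defect \cite{OM}. If it is imposed, every term value comes out too high by
\begin{equation}\label{xi}
\xi G^2,\qquad \xi=B/2-C .
\end{equation}

The ion provides an estimate of $\xi$. Its levels $(1,0)$, $(3,0)$, $(1,1)$, $(3,1)$, and $(3,3)$ lie at $86.960$, $516.873$, $64.121$, $494.775$, and $315.349$~cm$^{-1}$ \cite{LM}. They fix the five constants of a symmetric top with quartic centrifugal distortion. The result is $B=43.56$ and $C=20.61$~cm$^{-1}$, so $\xi=1.17$~cm$^{-1}$.

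\begin{table}[t]
\caption{The fourteen $3p\pi$ differences of Ref.~\cite{WG}, in cm$^{-1}$, grouped by $G$.}\label{3p}
\begin{tabular}{c|l|r|r}
\hline
$G$ & Theory minus experiment & Mean & $2.5-\xi G^2$\\
\hline
0 & $0.9,\ 1.3,\ 4.6$ & $2.3$ & $2.5$\\
1 & $0.9,\ 1.3,\ -0.5,\ 1.9,\ 0.5$ & $0.8$ & $1.3$\\
2 & $-1.8,\ -1.2,\ -4.5,\ 1.9$ & $-1.4$ & $-2.2$\\
3 & $-8.3,\ -7.7$ & $-8.0$ & $-8.0$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{3p} shows that the $3p$ errors follow this law. A least-squares line in $G^2$ has slope $-1.08\pm0.16$~cm$^{-1}$, against the predicted $-1.17$~cm$^{-1}$. We subtract Eq.~(\ref{xi}) from the experimental terms and reset the band origin, which Ref.~\cite{WG} also adjusted, by $2.5$~cm$^{-1}$. The rms error then falls from $3.7$ to $1.6$~cm$^{-1}$. The same correction, with no change of origin, lowers our $3d$ error to $5.3$~cm$^{-1}$.

This conclusion is conditional. We have not verified how $C$ was fixed in Ref.~\cite{VW}, and $\xi$ in the neutral molecule need not equal its ionic value exactly. A measured $\Delta G=3$ line would test it. Apart from the last column of Table~\ref{3d}, nothing in Secs.~II and III depends on it.

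\section{Summary}
Equations~(\ref{mu})--(\ref{main}) give the nonpenetrating body-frame levels of ${\rm H_3}$ in closed form through third order in the core size. For every state except $d\sigma$, they reduce the error of the one-electron model from second to fourth order. With the first-order input of Wang and Greene, the corrected $\pi$ and $\delta$ energies nearly halve the rms error of the $3d$ levels. The $3d\sigma$ energy is not improved and requires a calculation inside the core. The $3p$ comparison suggests that the experimental term values contain an offset of about $1.2\,G^2$~cm$^{-1}$.

\appendix
\section{Evaluation of the commutators}
With $j=\min(l,l')$, the angular elements are
\begin{align}
t_0&=\frac{L-3\Lambda^2}{(2l-1)(2l+3)},\nonumber\\
t^2&=\frac94\,\frac{[(j+1)^2-\Lambda^2][(j+2)^2-\Lambda^2]}{(2j+1)(2j+3)^2(2j+5)},\\
p_4&=\frac{3[35\Lambda^4-5(6L-5)\Lambda^2+3L(L-2)]}{4(2l-3)(2l-1)(2l+3)(2l+5)}.\nonumber
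\end{align}
For a symmetric coupling $F=r^{-k}$ between $l$ and $l'$,
\begin{align}
[F,S]_{ll}&=b\left(2fF-dF/dr\right)\nonumber\\
&=b\left[(2/\kappa)r^{-k}+(k-2\kappa)r^{-k-1}\right].
\end{align}
The case $k=3$ gives the sums in $X_3$ and $X_4$. The case $k=4$ gives the $\gamma$ terms in $Z_4$ and $Z_5$. The commutators $[v_d,S]$ and $[[v_o,S],S]$ contain an odd number of steps $l\to l\pm2$ and have no diagonal part. Neither do the odd-parity terms.

The remaining commutator is needed only as an expectation value,
\begin{multline}
\tfrac12\langle[[v_d,S],S]\rangle=\sum b^2\big\langle g\,r^{-3}(\partial-f)(\partial+f)\\
-g'(\partial-f)r^{-3}(\partial+f)\big\rangle .
\end{multline}
The radial equation and one integration by parts give
\begin{align}
(\partial-f)(\partial+f)u&=-(m/r^2+\kappa^{-2}+2\varepsilon)u,\nonumber\\
\langle-3r^{-4}(\partial+f)\rangle&=3(\kappa-2)\langle r^{-5}\rangle-3\langle r^{-4}\rangle/\kappa .
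\end{align}
These supply the other terms of Eq.~(\ref{XZ}).

For the couplings within a shell we use the theorem of Pasternack and Sternheimer \cite{PS}: $\langle nl'|r^{-k}|nl\rangle=0$ for integers $2\le k\le|l-l'|+1$. It eliminates the first-order coupling with $|l-l'|=2$ and the octupole coupling with $|l-l'|=3$. Let $\tilde u$ be the radial function of $nl'$. The radial equations give
\begin{equation}
\partial(\tilde u\,\partial u-u\,\partial\tilde u)=-(L'-L)\,\tilde uu/r^2,
\end{equation}
and integration by parts then yields
\begin{equation}
\langle nl'|r^{-3}\partial|nl\rangle=\tfrac14(6-L'+L)J .
\end{equation}
The coupling with $|l-l'|=4$ therefore vanishes as well. For $l'=l\pm2$, substitution in
\begin{equation}\label{off}
[v_d,S]_{l'l}=b\left[g'r^{-3}(\partial+f)-g(\partial+f)r^{-3}\right]
\end{equation}
gives Eq.~(\ref{w2}).

For $3d$, the values of $\langle r^{-k}\rangle$ for $k=3,4,5$ are $1/405$, $2/3645$, and $2/10935$. Expanding Eq.~(\ref{mu}) gives
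\begin{align}
\bar E-\varepsilon={}&\frac{2a}{135}-\frac{13a^2}{1125}+0.01472\,a^3\nonumber\\
&+X_3\left(\frac1{405}-\frac{13a}{3375}\right)\nonumber\\
&+X_4\left(\frac2{3645}-\frac{394a}{273375}\right)+\sum_kZ_k\langle r^{-k}\rangle .
\end{align}
Table~\ref{coef} follows with $(\kappa,m)=(7,36)$ for $l'=4$ and $(-3,6)$ for $l'=0$.

\section{Bound on the remainder}
We work in one row of one symmetry species. Let $\Phi_i$ be the hydrogenic states of the shell, $\Pi$ the projector on them, and $e_i=\langle\Phi_i|v_1|\Phi_i\rangle$ for $l_i\ge1$. Let $j$ label the state of interest, and let $E=\varepsilon+O(\eta)$. Norms in the Sobolev space $H^1$ and its dual are written $\|\cdot\|_{\pm1}$. The Sobolev inequality bounds $\|\cdot\|_{-1}$ by a constant times the $L^{6/5}$ norm. It also bounds the quadratic form of $V$ on $H^1$, uniformly in $\eta$.

\emph{Trial functions.} For $l_i\ge2$ take $\psi_i=\Phi_i+\eta\chi_i$, where $\chi_i$ is $S\Phi_i$ plus a term in the same channel with radial function
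\begin{equation}
\chi_d=-a\,\partial u+\frac{2a}{2l+1}\frac{\partial u}{\partial\lambda}.
\end{equation}
The last derivative is taken at a fixed number of radial nodes. Section II shows that $(H_0-\varepsilon)\chi_i=-(v_1-e_i)\Phi_i$. Hence
\begin{equation}\label{res}
(H-\varepsilon-\eta e_i)\psi_i=(V-\eta v_1)\Phi_i+\eta(V-\eta e_i)\chi_i .
\end{equation}
Near the origin $\Phi_i=O(r^2)$ and $\chi_i=O(r)$, and both decay exponentially at infinity. Outside the core, the right side is bounded by a constant times $\eta^2r^{-2}$, with exponential decay. Its $L^{6/5}$ norm there is $O(\eta^2)$. By scaling, the core contributes $O(\eta^{5/2})$.

For $l_i\le1$ take $\psi_i=\Phi_i$. The same estimate applied to $V\Phi_i$ shows that the residuals $\mathcal R_i=(1-\Pi)(H-E)\psi_i$ satisfy
\begin{equation}\label{norms}
\|\mathcal R_i\|_{-1}=
\begin{cases}O(\eta^2),&l_i\ge2,\\ O(\eta),&l_i=1,\\ O(\eta^{1/2}),&l_i=0.\end{cases}
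\end{equation}

\emph{Reduction to the shell.} On the complement of the shell, $H-E$ has an inverse $\mathcal G$ that is bounded from the dual space to $H^1$, uniformly for small $\eta$. Suppose it did not. Then there would be a sequence $\eta\to0$ with functions $\zeta$ such that $\Pi\zeta=0$, $\|\zeta\|_1=1$, and $\|(1-\Pi)(H-E)\zeta\|_{-1}\to0$.

For each bounded, rapidly decaying test function, its product with $V$ tends to zero in the dual norm. Any weak limit of $\zeta$ is therefore an eigenfunction of $H_0$ at energy $\varepsilon$ that is orthogonal to the shell, and so it vanishes. Since $1/r$ is form compact, $\langle\zeta|r^{-1}|\zeta\rangle\to0$. Equation~(\ref{sub}) is invariant under scaling and gives
\begin{equation}
\langle\zeta|H-E|\zeta\rangle\ge c_0\|\nabla\zeta\|^2+|\varepsilon|\,\|\zeta\|^2-o(1).
\end{equation}
The left side tends to zero, which contradicts $\|\zeta\|_1=1$.

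For small $\eta$, the $\psi_i$ and the complement of the shell together span the space. Eliminating the complement shows that $E$ is an eigenvalue exactly when the matrix
\begin{equation}
M_{ik}=\langle\psi_i|H-E|\psi_k\rangle-\langle\mathcal R_i|\mathcal G|\mathcal R_k\rangle
\end{equation}
is singular.

\emph{Diagonal element.} In $\langle\psi_j|H|\psi_j\rangle$ we replace $V$ by its multipole series and keep total order $\eta^3$. Outside the core, the error integrand is bounded by a constant times $\eta^4r^{2l-4}$, with exponential decay. The core contributes $O(\eta^{2l+1})$. The error is thus $O(\eta^4)$.

The function $\psi_j$ is the first-order part of the series generated by the two transformations of Sec.~II. It solves the equation through first order, so the higher terms of that series do not affect the energy through third order. At order $\eta^k$, every radial integrand in those transformations is $O(r^{2l-k})$ at the origin, apart from logarithms. For $l\ge2$ and $k\le3$ all integrals converge and all boundary terms vanish. Therefore, by Eq.~(\ref{norms}),
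\begin{equation}
M_{jj}=(\bar E-E)\|\psi_j\|^2+O(\eta^4).
\end{equation}

\emph{Other elements.} Now take $E=\varepsilon+\eta e_j+O(\eta^2)$. Equations~(\ref{res}) and (\ref{norms}) give, for $i\ne j$,
\begin{equation}\label{Mij}
M_{ij}=\eta^2\langle\Phi_i|(v_1-e_j)\chi_j+v_2\Phi_j\rangle+O(\eta^3),
\end{equation}
with remainder $O(\eta^{5/2})$ if $i$ is the $s$ state. For $l'=l\pm2$, Eq.~(\ref{id}) gives
\begin{equation}
qt\langle\tilde u|r^{-3}|\chi_d\rangle=-b\langle\tilde u|(\partial+f)(gr^{-3}-e_j)|u\rangle .
\end{equation}
Adding the contribution of $S\Phi_j$ cancels the $e_j$ terms and reproduces Eq.~(\ref{off}). The leading term of Eq.~(\ref{Mij}) is thus $\eta^2w_i$.

The same estimates show that all other off-diagonal elements are $O(\eta^2)$; the $s$ and $p$ states never share a species. The other diagonal elements are $\bar E_i-E+O(\eta^2)$. Here $\bar E_i=\varepsilon+\eta e_i+O(\eta^2)$ for $l_i\ge1$. For the $s$ state we define $\bar E_s=\varepsilon+M_{ss}(\varepsilon)$, which is $\varepsilon+O(\eta)$.

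By the separation hypothesis, the block with $i,k\ne j$ has an inverse of size $O(1/\eta)$, which is diagonal up to $O(1)$. Eliminating that block leaves
\begin{equation}
E=\bar E+\sum_{i\ne j}\frac{\eta^4|w_i|^2}{\bar E-\bar E_i}+O(\eta^4).
\end{equation}
The $s$ state contributes an error $O(\eta^5/\eta)$ when $w_s=0$. When $w_s\ne0$, which happens only for $d\sigma$, it contributes $O(\eta^{7/2})$. The remainder is continuous in $E$, so the intermediate value theorem supplies a solution. This proves the statement of Sec.~II\,D.

\end{document}
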